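\documentclass[11pt]{article}
\usepackage{amsmath,latexsym,amssymb}

\title{\textbf{A short proof of the edgewise Cohen--Macaulay property of Gorenstein* lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\kk{{\mathbf k}}
\def\iI{{\mathcal I}}
\def\lL{{\mathcal L}}
\def\mM{{\mathcal M}}
\def\pP{{\mathcal P}}
\def\qQ{{\mathcal Q}}
\def\lk{{\rm link}}
\def\sm{\smallsetminus}
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Athanasiadis and Kallipoliti showed that the proper part of a Gorenstein* lattice keeps its rank and stays Cohen--Macaulay when the cover relations inside a closed interval are erased. This theorem is reproved by a short induction, in which elements are deleted and inserted one at a time. No duality theorem, nerve lemma or construction of saturated chains is needed. Inserting elements also settles two of their questions, on convex polytopes and on geometric lattices.
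\end{abstract}

\section{Introduction and results}
\label{sec:intro}

A poset of rank one is Cohen--Macaulay exactly when its Hasse diagram is connected, so notions of connectivity for graphs have counterparts for posets of any rank. The counterpart of vertex-connectivity is due to Baclawski~\cite{Ba82} and that of edge-connectivity to Athanasiadis and Kallipoliti~\cite{AK18}. For a closed interval $\iI$ of a finite poset $\pP$, let $\pP \ominus \iI$ be the poset on the same ground set whose cover relations are those of $\pP$ having at most one end in $\iI$. Following~\cite{AK18}, we say that $\pP$ is \emph{edgewise strongly Cohen--Macaulay} if all the posets $\pP \ominus \iI$ are Cohen--Macaulay and have the rank of $\pP$. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem} {\rm (\cite[Theorem~1.1]{AK18})} \label{thm:goren}
If $\lL$ is a Gorenstein* lattice, then its proper part $\overline{\lL}$ is edgewise strongly Cohen--Macaulay.
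\end{theorem}

The only earlier proof known to us is the original one. It first determines the order relation and rank of $\overline{\lL} \ominus \iI$ by constructing saturated chains which avoid $\iI$; this uses relative atomicity, obtained from the M\"obius function. It then sorts the open intervals which have changed into three types and shows that each type is acyclic. The tools for this are Lefschetz duality for homology manifolds, the nerve lemma for a cover by open stars and a deformation retraction.

We keep from~\cite{AK18} the idea that every open interval is either unchanged or acyclic, but use none of the results proven there. Two things make the present proof simpler. First, all the changed intervals are handled by one induction, in which the smaller ones appear as factors of links in the larger ones. The only topology involved is the exact sequence for deleting a vertex and the homology of a join. Second, the combinatorial part of the original proof disappears. We work with an explicitly defined order and then read off its cover relations and rank from the fact that an acyclic poset is nonempty.

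The deletion step of the induction adapts an argument of Fl{\o}ystad \cite[Lemma~3.1]{Fl06}, who showed in this way that the complement of a principal filter in a Gorenstein* poset is acyclic. For lattices, such complements were also studied by Ehrenborg and Karu~\cite{EK07}.

Section~\ref{sec:pre} contains definitions and two standard lemmas, with proofs. Theorem~\ref{thm:goren} is proven in Section~\ref{sec:goren}. Section~\ref{sec:rem}, on which that proof does not depend, answers Questions~5.1 and~5.2 of~\cite{AK18} in the affirmative.

\section{Preliminaries}
\label{sec:pre}

All complexes and posets are finite; see~\cite{Bj95} for undefined terms. Homology is reduced and has coefficients in a fixed field $\kk$. Integer coefficients are treated at the end of Section~\ref{sec:goren}.

\medskip
\noindent
\textbf{Simplicial complexes}. A simplicial complex $\Delta$ is \emph{acyclic} if $\widetilde{H}_i(\Delta) = 0$ for all $i$. The complex $\{\varnothing\}$ is not acyclic, since it has homology in degree $-1$. We call $\Delta$ \emph{Cohen--Macaulay} if the link of each face, the empty face included, has no homology below its dimension; this forces $\Delta$ to be pure. If in addition the top homology of each link is $\kk$, then $\Delta$ is \emph{Gorenstein*}. Both properties pass to links.

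Let $\Delta \sm x$ be the subcomplex of faces not containing the vertex $x$. There is a long exact sequence
\begin{equation} \label{eq:les}
\cdots \to \widetilde{H}_i(\Delta \sm x) \to \widetilde{H}_i(\Delta) \to
\widetilde{H}_{i-1}(\lk_\Delta(x)) \to \widetilde{H}_{i-1}(\Delta \sm x) \to \cdots
\end{equation}
whose middle map sends a cycle $z$ to the cycle $z_x$ obtained by keeping the terms of $z$ which contain $x$ and erasing $x$ from them (with the usual signs). The following lemma is well known.

\begin{lemma} \label{lem:puncture}
If $\Delta$ is Gorenstein*, then $\Delta \sm x$ is acyclic for every vertex $x$.
\end{lemma}

\noindent
\emph{Proof.} Let $d = \dim(\Delta)$ and let $z$ be a nonzero $d$-cycle. The only homology of $\Delta$ and of $\lk_\Delta(x)$ is a copy of $\kk$, in degrees $d$ and $d-1$ respectively. By~(\ref{eq:les}), it suffices to show that $z_x \ne 0$ for all $x$, meaning that every vertex occurs in $z$. This is clear for $d = 0$, when $\Delta$ consists of two points. Suppose that $d \ge 1$ and that $y$ occurs in $z$. Then $z_y$ is a nonzero top cycle of the Gorenstein* complex $\lk_\Delta(y)$. By induction on $d$, all neighbors of $y$ occur in $z_y$, and hence in $z$. Since $\Delta$ is connected, every vertex occurs in $z$.
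\qed

\bigskip
\noindent
\textbf{Partially ordered sets}. Topological properties of a poset $\pP$ are those of its complex of chains $\Delta(\pP)$. We say that $\pP$ is \emph{graded of rank} $d$ if $\Delta(\pP)$ is pure of dimension $d$. If $\pP$ has a minimum $\hat{0}$ and a maximum $\hat{1}$, its \emph{proper part} is $\overline{\pP} = \pP \sm \{\hat{0}, \hat{1}\}$. The proper part is Cohen--Macaulay if and only if no open interval of $\pP$ has homology below its dimension.

A \emph{Gorenstein* lattice} is a lattice $\lL$ whose proper part is Gorenstein*. Every open interval of $\lL$ is then graded and Gorenstein*, since its complex of chains is a link in $\Delta(\overline{\lL})$.

\begin{lemma} \label{lem:delete}
Let $x$ be an element of a poset $\pP$ such that $\pP_{<x}$ or $\pP_{>x}$ is acyclic. Then $\pP$ is acyclic if and only if $\pP \sm x$ is.
\end{lemma}

\noindent
\emph{Proof.} The link of $x$ is the join of $\Delta(\pP_{<x})$ and $\Delta(\pP_{>x})$. Up to a shift, its augmented chain complex is the tensor product of theirs, and is therefore exact. Now apply~(\ref{eq:les}).
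\qed

\section{Gorenstein* lattices}
\label{sec:goren}

Fix a Gorenstein* lattice $\lL$ and a closed interval $\iI = [a, b] \subseteq \overline{\lL}$. For $x, y \in \lL$, set
\begin{equation} \label{eq:order}
x \prec y \quad \Longleftrightarrow \quad x < y \ \text{ and at most one of $x, y$ lies in $\iI$}.
\end{equation}
This relation is transitive: if $x \prec y \prec z$ and $x, z \in \iI$, then $y \in \iI$, contrary to $x \prec y$. It thus defines a poset $\qQ$ with the same ground set, minimum and maximum as $\lL$. We will show at the end that $\overline{\qQ} = \overline{\lL} \ominus \iI$.

Intervals of $\qQ$ carry a subscript and those of $\lL$ do not. For $u \prec v$, the following equalities of posets are immediate from~(\ref{eq:order}):
\begin{align}
(u, v)_\qQ &= (u, v) && \text{if $[u, v]$ contains at most one element of $\iI$}, \label{eq:same} \\
(u, v)_\qQ &= (u, v) \sm \iI && \text{if $u \in \iI$ or $v \in \iI$}. \label{eq:end}
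\end{align}

\begin{proposition} \label{prop:acyclic}
If $u \prec v$ and $[u, v]$ contains at least two elements of $\iI$, then $(u, v)_\qQ$ is acyclic.
\end{proposition}

\noindent
\emph{Proof.} We use induction on the cardinality of $[u, v]$. We have $[u, v] \cap \iI = [p, q]$, where $p = a \vee u$ and $q = b \wedge v$, and $p < q$ by hypothesis. At least one of $u, v$ lies outside $\iI$. Reversing the order of $\lL$ if necessary, we may assume that $u \notin \iI$. Then $u < p < q \le v$, and $(u, v) \sm p$ is acyclic by Lemma~\ref{lem:puncture}.

\smallskip
\emph{Deletion.} Delete from $(u, v) \sm p$ its elements in $\iI$, one at a time and in order of increasing rank. When $x$ is deleted, the poset below it is $(u, x) \sm \iI = (u, x)_\qQ$. This is acyclic by induction, since $[u, x]$ contains both $p$ and $x$. By Lemma~\ref{lem:delete}, the resulting poset $(u, v) \sm \iI$ is acyclic. If $v \in \iI$, we are done by~(\ref{eq:end}).

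\smallskip
\emph{Insertion.} If $v \notin \iI$, build $(u, v)_\qQ$ from $(u, v) \sm \iI$ by inserting the elements of $[p, q]$ one at a time, with the order of $\qQ$. These elements are pairwise incomparable in $\qQ$, so when $x$ is inserted, the posets below and above it are $(u, x)_\qQ$ and $(x, v)_\qQ$. If $x \ne p$, the former is acyclic, as we just saw. If $x = p$, the latter is acyclic by induction, since $[p, v]$ contains both $p$ and $q$. By Lemma~\ref{lem:delete}, $(u, v)_\qQ$ is acyclic.
\qed

\bigskip
\noindent
\emph{Proof of Theorem~\ref{thm:goren}.} Let $u \prec v$. By~(\ref{eq:same}) and Proposition~\ref{prop:acyclic}, the interval $(u, v)_\qQ$ is either equal to the Gorenstein* poset $(u, v)$ or acyclic. In neither case does it have homology below its dimension, so $\overline{\qQ}$ is Cohen--Macaulay.

Since acyclic posets are nonempty, the same alternative shows that $(u, v)_\qQ$ is empty if and only if $(u, v)$ is. Hence the cover relations of $\qQ$ are exactly those of $\lL$ having at most one end in $\iI$, and so $\overline{\qQ} = \overline{\lL} \ominus \iI$. In particular, every maximal chain of $\qQ$ is a maximal chain of $\lL$, so $\overline{\qQ}$ has the rank of $\overline{\lL}$.
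\qed

\bigskip
The theorem over the integers follows by universal coefficients: a complex which is Gorenstein* over $\mathbb{Z}$ is Gorenstein* over every field, and one which is Cohen--Macaulay over every field is Cohen--Macaulay over $\mathbb{Z}$.

\section{Remarks}
\label{sec:rem}

Inserting elements with the order~(\ref{eq:order}) can also produce shellings. Shellable posets are understood here to be graded, and the empty poset is shellable of rank $-1$. As in~\cite{AK18}, a poset $\pP$ is \emph{edgewise strongly shellable} if all the posets $\pP \ominus \iI$ are shellable and have the rank of $\pP$. This implies that $\pP$ is edgewise strongly Cohen--Macaulay. Consider the following condition on a graded lattice $\mM$:
\begin{itemize}
\item[(S)] $\overline{\mM}$ is shellable and, for every $c \in \overline{\mM}$, both $\overline{\mM} \sm \mM_{\ge c}$ and $\overline{\mM} \sm \mM_{\le c}$ are shellable and have the rank of $\overline{\mM}$.
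\end{itemize}

\begin{proposition} \label{prop:shell}
If all closed intervals of positive rank in a graded lattice $\lL$ satisfy {\rm (S)}, then $\overline{\lL}$ is edgewise strongly shellable.
\end{proposition}

\noindent
\emph{Proof.} Let $d$ be the rank of $\overline{\lL}$, let $\iI = [a, b] \subseteq \overline{\lL}$ and define $\qQ$ by~(\ref{eq:order}). Start from $\overline{\lL} \sm \lL_{\le b}$, which is shellable of rank $d$, and build $\overline{\qQ}$ by inserting the elements of $(\hat{0}, b]$ in order of increasing rank. When $x$ is inserted, the posets below and above it are
\[ (\hat{0}, x) \sm \lL_{\ge a} \qquad \text{and} \qquad (x, \hat{1}) \sm \lL_{\le b}, \]
both with the order of $\lL$. By (S), they are shellable and have the ranks of $(\hat{0}, x)$ and $(x, \hat{1})$. Their join, the link of $x$, is therefore shellable of dimension $d-1$. As in the usual argument for vertex decompositions~\cite{PB80}, we extend the shelling obtained so far by the facets $F \cup \{x\}$, where $F$ runs through a shelling of this link.

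Thus $\overline{\qQ}$ is shellable of rank $d$. Its maximal chains are then maximal in $\overline{\lL}$, so its cover relations are cover relations of $\overline{\lL}$. Hence $\overline{\qQ} = \overline{\lL} \ominus \iI$.
\qed

\bigskip
Question~5.1 of~\cite{AK18} asks for the following statement in the case of polytopes; the Boolean and cubical cases are credited there to Kallipoliti. Question~5.2 asks for its Cohen--Macaulay version in the case of geometric lattices.

\begin{corollary} \label{cor:shell}
If $\lL$ is the face lattice of a convex polytope or a geometric lattice, then $\overline{\lL}$ is edgewise strongly shellable.
\end{corollary}

\noindent
\emph{Proof.} Both classes are closed under taking closed intervals, so it suffices to verify (S) for their members. This follows from classical results.

Let $\mM$ be the face lattice of a polytope. The boundary complex has a shelling which ends with the facets visible from any given generic exterior point; see~\cite{BM71} and \cite[Lemma~8.10 and Theorem~8.12]{Zi95}. Choose this point just beyond the relative interior of the face $c$, so that the visible facets are those containing $c$. The other facets then generate a shellable complex. Since every proper face is an intersection of facets, the poset of nonempty faces of this complex is $\overline{\mM} \sm \mM_{\ge c}$. Face posets of shellable polytopal complexes are shellable \cite[Theorem~4.3]{BW83}, so $\overline{\mM}$ and $\overline{\mM} \sm \mM_{\ge c}$ are shellable of equal rank. The claim for $\overline{\mM} \sm \mM_{\le c}$ follows by polarity.

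Let $\mM$ be geometric. Wachs and Walker~\cite{WW86} showed that $\mM \sm \mM_{\ge c}$ is a geometric semilattice and that geometric semilattices are shellable. Removing the cone point $\hat{0}$, we find that $\overline{\mM} \sm \mM_{\ge c}$ is shellable. It has full rank because the coatoms have meet $\hat{0}$, so one of them lies outside $\mM_{\ge c}$.

Finally, order the atoms so that those outside $\mM_{\le c}$ come first, and label each cover relation $x < y$ by the first atom $t$ with $x \vee t = y$. By Bj\"orner's theorem \cite[Section~3]{Bj80}, valid for any order of the atoms, the lexicographic order of the maximal chains is a shelling of $\overline{\mM}$. The chains which begin with an atom outside $\mM_{\le c}$ form a nonempty initial segment of this shelling. Since $\mM$ is atomic, they are exactly the maximal chains of $\overline{\mM} \sm \mM_{\le c}$.
\qed

\end{document}
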